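# A SHORT PROOF OF THE BREAKDOWN BOUND FOR ROBUST REGRESSION WITH CENSORED DATA

Claude

*Autonomous unpublished manuscript*

In this note, we give a short proof of the lower bound of Salibian-Barrera and Yohai for the breakdown point of S-, MM- and $\tau$-estimators of regression with censored responses. We regard the S-estimator as an exact or approximate fixed point of a map that imputes the censored responses and then refits the model. A single counting lemma shows that the whole range of this map lies in an explicit ball, whatever the outliers and the imputed values may be. The same lemma handles MM- and $\tau$-estimators, the latter under weaker conditions on the loss functions.

## 1. Introduction

Suppose that responses and covariates are related by

$$y_i=\beta_0'x_i+u_i,\qquad i=1,\dots,n, \tag{1.1}$$

with $x_i\in\mathbb R^p$, and that $y_i$ is subject to right censoring at $c_i$. The data are then $z_i=(y_i^*,x_i,\delta_i)$, where $y_i^*=\min(y_i,c_i)$ and $\delta_i=I\{y_i\le c_i\}$.

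For complete data, Rousseeuw [6] introduced the least median of squares (LMS) estimator, which withstands almost 50% of outliers. Rousseeuw and Yohai [7], Yohai [9] and Yohai and Zamar [10] obtained the same resistance with S-, MM- and $\tau$-estimators, respectively. For censored data, Buckley and James [2] adapted least squares by imputing the censored residuals from their Kaplan–Meier (KM) distribution.

Salibian-Barrera and Yohai [8] combined these two approaches, and Agostinelli, Locatelli, Marazzi and Yohai [1] later used the resulting MM-estimator to start a parametric fit. The central robustness result of [8] is its Theorem 2, a lower bound for the breakdown point of the censored S-estimator. Theorems 3 and 4 of that paper give the same bound for MM- and $\tau$-estimators. These three theorems are our subject; we do not treat the asymptotic results of [8].

The only earlier proof that we know of is the original one. It argues by contradiction along a sequence of contaminated samples. Two further arguments by contradiction are nested inside it, each with its own limiting direction and its own pair of limit statements about scales. These rest on a lemma proved in a separate technical report. MM-estimators require another sequence argument, and $\tau$-estimators are left to the report, which we have not consulted.

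We replace these steps with one two-sided inequality for the scale. We separate the coefficient $\beta$ used to *impute* from the coefficient $\theta$ being *fitted*, and count each censored observation as an outlier. The scale $S(\beta,\theta)$ then satisfies

$$\frac{d\|\theta\|-\max_i|y_i^*|}{L}\;\le\;S(\beta,\theta)\;\le\;\frac{\max_i|y_i^*-\theta'x_i|}{\ell}, \tag{1.2}$$

where $d,\ell,L$ are positive constants and the outer terms are computed from the uncontaminated sample. Neither outer term involves $\beta$ or the outliers. Comparing the best $\theta$ with $\theta=0$ therefore bounds the refitted coefficient for every $\beta$ at once. No sequences of samples or auxiliary results on scale functionals are needed.

Several ingredients are borrowed. The comparison with the zero fit is used by Rousseeuw [6], and bounding an M-scale by multiples of ordered absolute residuals goes back to Rousseeuw and Yohai [7]. The design constant $d$ is that of Davies [3]. The proof in [8] also uses the zero fit, together with the fact that uncensored observations keep their mass $1/n$. The first step of our MM argument is from [9] and [8], and comparing $\tau$-scales with M-scales is a known device (see, e.g., Mozafari-Majd and Koivunen [5]). Our contribution is the bound that is uniform in $\beta$, and the reduction of all three theorems to it.

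Section 2 recalls the estimators and Section 3 states the results. Complete proofs are in the Appendix.

## 2. Robust estimators

By a *loss function* we mean a function $\rho:\mathbb R\to[0,\infty)$ with the following properties:

- **P1.** $\rho(u)\to\rho(0)=0$ as $u\to0$.
- **P2.** $\rho$ is even.
- **P3.** $\rho$ is nondecreasing on $[0,\infty)$.
- **P4.** $0<\sup\rho<\infty$.

Jumps are allowed, so the LMS loss $I\{|u|\ge1\}$ is included. Throughout, we fix a loss function $\rho_1$, write $a=\sup\rho_1$, and fix $b\in(0,a)$.

Let $F^*_{n\beta}$ be the KM estimator based on the residuals $r_i^*(\beta)=y_i^*-\beta'x_i$. For $\beta,\theta\in\mathbb R^p$ and $s>0$, put

$$Q_\rho(\beta,\theta,s)=\frac1n\sum_{i=1}^n\int\rho\Big(\frac{y-\theta'x_i}{s}\Big)\,d\mu_{i\beta}(y). \tag{2.1}$$

If $\delta_i=1$, then $\mu_{i\beta}$ is the unit mass at $y_i^*$. If $\delta_i=0$, it is the law of $\beta'x_i+u$, where $u$ follows $F^*_{n\beta}$ conditioned on $u>r_i^*(\beta)$. When the largest residual is censored, any convention that gives each $\mu_{i\beta}$ total mass at most one may be used. Formula (2.1) is the criterion of [8], whose correction $\gamma$ is our $\theta-\beta$.

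### 2.1. S-estimators

An *M-scale* is a number $S=S(\beta,\theta)\ge0$ such that

$$Q_{\rho_1}(\beta,\theta,s)\ge b\ \text{ for }0<s<S,\qquad Q_{\rho_1}(\beta,\theta,s)\le b\ \text{ for }s>S. \tag{2.2}$$

One exists because $Q_{\rho_1}$ is nonincreasing in $s$ and tends to $0$ as $s\to\infty$. Both definitions used in [8] satisfy (2.2): a root of $Q_{\rho_1}=b$, and $\inf\{s>0:Q_{\rho_1}<b\}$.

The *refitting map* is

$$T(\beta)\in\arg\min_\theta S(\beta,\theta), \tag{2.3}$$

so that $T(\beta)-\beta$ is the vector called $\hat\gamma_n(\beta)$ in [8]. The S-estimator is defined either by

$$T(\hat\beta_n)=\hat\beta_n \tag{2.4}$$

or, since a fixed point need not exist, by

$$\hat\beta_n\in\arg\min_\beta\,(T(\beta)-\beta)'A_n(T(\beta)-\beta), \tag{2.5}$$

where $A_n$ is a robust scatter matrix of the covariates.

### 2.2. MM-estimators

Let $\rho_2\le\rho_1$ be a loss function with $\sup\rho_2=a$. Given an initial estimator $\tilde\beta_n$, let $s_n>0$ solve $Q_{\rho_1}(\tilde\beta_n,\tilde\beta_n,s_n)=b$. We call $\hat\beta_n$ an MM-estimator if

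$$Q_{\rho_2}(\tilde\beta_n,\hat\beta_n,s_n)\le Q_{\rho_2}(\tilde\beta_n,\tilde\beta_n,s_n). \tag{2.6}$$

In [8], $\tilde\beta_n$ is the S-estimator (2.4), $s_n$ is its scale, and $\hat\beta_n$ must also be a local minimum. We will not need this last requirement.

### 2.3. $\tau$-estimators

Now let $\rho_2$ be any loss function with

$$\rho_2(u)>0\qquad\text{for }u\ne0. \tag{2.7}$$

The $\tau$-scale is given by

$$\tau(\beta,\theta)^2=S(\beta,\theta)^2\,Q_{\rho_2}(\beta,\theta,S(\beta,\theta)), \tag{2.8}$$

with $\tau=0$ when $S=0$. The $\tau$-estimator is defined by (2.4) or (2.5), with $\tau$ in place of $S$ in (2.3).

Condition (2.7) follows from the assumption in [8] that $\rho_2$ increases strictly on $[0,\infty)$ until it reaches its supremum. The other assumptions made there, continuity of both losses and $2\rho_2(u)\ge u\rho_2'(u)$, are not needed here.

## 3. Breakdown point

Fix a sample $Z=(z_1,\dots,z_n)$ whose covariates span $\mathbb R^p$. The breakdown point $\epsilon_n^*(\hat\beta_n,Z)$ of Donoho and Huber [4] is the smallest fraction $j/n$ such that $\|\hat\beta_n\|$ can be made arbitrarily large by replacing $j$ of the $z_i$. A replacement may change the response, the covariates and the censoring indicator. As in [8], existence of the estimators is taken for granted. Our bounds hold for every choice among multiple solutions.

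Let $m=\sum_i(1-\delta_i)$ be the number of censored observations in $Z$ (this sum is misprinted as $\sum_i\delta_i$ in [8]), and set

$$q=\max_{\|v\|=1}\#\{i:v'x_i=0\},\qquad k_0=\min\Big(n\Big(1-\frac ba\Big)-q-m,\;\; n\frac ba-m\Big). \tag{3.1}$$

We call a sample *admissible* if it differs from $Z$ in fewer than $k_0$ observations.

When (2.5) is used, robustness of $A_n$ means that it does not degenerate on admissible samples. Precisely, it is positive definite on all of them, and the ratio of its largest to its smallest eigenvalue is at most some constant $\kappa^2$. The proof in [8] uses this implicitly when it compares Euclidean norms in place of the quadratic form. Some such condition is unavoidable: if the model has an intercept and $A_n$ annihilates that direction, (2.5) leaves the intercept undetermined. For (2.4) no condition is needed, and we put $\kappa=0$.

**THEOREM 1 (S-estimators).** *There is a finite $R$, depending only on $Z$, $\rho_1$ and $b$, such that on every admissible sample*

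$$\sup_\beta\|T(\beta)\|\le R\qquad\text{and}\qquad\|\hat\beta_n\|\le(1+\kappa)R. \tag{3.2}$$

*In particular, $\epsilon_n^*(\hat\beta_n,Z)\ge k_0/n$.*

**THEOREM 2 (MM-estimators).** *For any initial estimator $\tilde\beta_n$, the MM-estimator satisfies*

$$\epsilon_n^*(\hat\beta_n,Z)\ge\min\big(\epsilon_n^*(\tilde\beta_n,Z),\,k_0/n\big).$$

*In particular, $\epsilon_n^*(\hat\beta_n,Z)\ge k_0/n$ when $\tilde\beta_n$ is the S-estimator.*

**THEOREM 3 ($\tau$-estimators).** *Under (2.7), the $\tau$-estimator satisfies (3.2) with a constant $R$ that also depends on $\rho_2$. In particular, $\epsilon_n^*(\hat\beta_n,Z)\ge k_0/n$.*

These statements contain Theorems 2, 3 and 4 of [8], respectively. The proofs use nothing about the imputed measures $\mu_{i\beta}$ except that their mass is at most one. The results therefore remain true if the KM estimator is replaced by any other imputation rule, or if the censoring is from the left or by intervals.

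## APPENDIX: PROOFS

### A.1. A counting lemma

We may assume that $k_0>0$, since otherwise there is nothing to prove. Let $t$ be the largest integer strictly below $k_0$, and put $k=m+t$. By (3.1),

$$ak<nb<a(n-k-q).$$

A loss function $\rho$ with supremum $a$ tends to $0$ at the origin and to $a$ at infinity. We can therefore choose $\ell,L>0$ with

$$n\rho(\ell)+ak<nb<(n-k-q)\rho(L). \tag{A.1}$$

From the *original* sample $Z$, define

$$M(\theta)=\max_i|y_i^*-\theta'x_i|,\qquad M=M(0),\qquad d=\min_{\#J=q+1}\ \min_{\|v\|=1}\ \max_{i\in J}|v'x_i|.$$

Here $q+1\le n$ because the covariates span $\mathbb R^p$. No unit vector is orthogonal to $q+1$ of the $x_i$, so $d>0$ by compactness of the sphere. By the definition of $d$, for any $\theta$ all but at most $q$ indices satisfy $|\theta'x_i|\ge d\|\theta\|$.

**LEMMA A.1.** *Let $\rho$ be a loss function with supremum $a$, and let $\ell,L$ satisfy (A.1). On every admissible sample, for all $\beta,\theta\in\mathbb R^p$ and $s>0$:*

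(a) *if $Q_\rho(\beta,\theta,s)\le b$, then $d\|\theta\|\le M+Ls$;*

(b) *if $Q_\rho(\beta,\theta,s)\ge b$, then $\ell s\le M(\theta)$.*

**PROOF.** Call an index *clean* if its observation is neither replaced nor censored. At most $k$ indices are not clean. Every integral in (2.1) lies in $[0,a]$, and for a clean index it equals $\rho((y_i^*-\theta'x_i)/s)$, whatever the value of $\beta$.

If $d\|\theta\|>M+Ls$, then at least $n-k-q$ clean indices have $|y_i^*-\theta'x_i|\ge d\|\theta\|-M>Ls$. Hence $nQ_\rho\ge(n-k-q)\rho(L)>nb$, which proves (a).

If $\ell s>M(\theta)$, then each clean index contributes at most $\rho(\ell)$. Hence $nQ_\rho\le n\rho(\ell)+ak<nb$, which proves (b). ∎

From now on, $\ell$ and $L$ denote the constants chosen for $\rho_1$, and all estimators are computed on an admissible sample.

### A.2. Breakdown point of S-estimators

**PROOF OF THEOREM 1.** By (2.2), part (a) of the lemma applies to every $s>S(\beta,\theta)$, and part (b) to every positive $s<S(\beta,\theta)$. This gives (1.2), that is,

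$$d\|\theta\|-M\le L\,S(\beta,\theta)\le(L/\ell)\,M(\theta). \tag{A.2}$$

Consequently, for every $\beta$,

$$d\|T(\beta)\|-M\le L\,S(\beta,T(\beta))\le L\,S(\beta,0)\le(L/\ell)M. \tag{A.3}$$

Thus $\|T(\beta)\|\le R=(1+L/\ell)M/d$. In particular, every fixed point (2.4) has norm at most $R$.

For (2.5), comparison with $\beta=0$ gives $\|T(\hat\beta_n)-\hat\beta_n\|\le\kappa\|T(0)\|$, and so

$$\|\hat\beta_n\|\le\|T(\hat\beta_n)\|+\kappa\|T(0)\|\le(1+\kappa)R.\qquad∎$$

### A.3. Breakdown point of MM-estimators

**PROOF OF THEOREM 2.** By (2.6) and $\rho_2\le\rho_1$,

$$Q_{\rho_2}(\tilde\beta_n,\hat\beta_n,s_n)\le Q_{\rho_1}(\tilde\beta_n,\tilde\beta_n,s_n)=b.$$

Apply Lemma A.1(a) to $\rho_2$, with its own constant $L_2$, and Lemma A.1(b) to $\rho_1$. We obtain

$$d\|\hat\beta_n\|\le M+L_2s_n\le M+(L_2/\ell)\,M(\tilde\beta_n).$$

The function $M(\cdot)$ depends only on $Z$ and is bounded on bounded sets. Hence $\hat\beta_n$ is bounded over any family of admissible samples over which $\tilde\beta_n$ is bounded. This is the first assertion, and the second follows from Theorem 1. ∎

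### A.4. Breakdown point of $\tau$-estimators

**PROOF OF THEOREM 3.** Choose $\eta>0$ with $\rho_1(2\eta)\le b/2$. By (2.7), $\rho_2(\eta)>0$. Considering $|u|\le\eta$ and $|u|>\eta$ separately, we see that

$$\rho_1(2u)\le\frac b2+\frac{a}{\rho_2(\eta)}\,\rho_2(u)\qquad\text{for all }u.$$

If $S=S(\beta,\theta)>0$, integrating this inequality and using (2.2) gives

$$b\le Q_{\rho_1}(\beta,\theta,S/2)\le\frac b2+\frac{a}{\rho_2(\eta)}\,Q_{\rho_2}(\beta,\theta,S).$$

Therefore $c_1S\le\tau\le c_2S$, where $c_1=(b\rho_2(\eta)/(2a))^{1/2}$ and $c_2=(\sup\rho_2)^{1/2}$. These inequalities also hold when $S=0$.

Since $T(\beta)$ now minimizes $\tau(\beta,\cdot)$, it follows that $S(\beta,T(\beta))\le(c_2/c_1)\,S(\beta,0)$. Inserting this factor in (A.3) yields

$$\sup_\beta\|T(\beta)\|\le R=\Big(1+\frac{c_2L}{c_1\ell}\Big)\frac Md .$$

The bound on $\hat\beta_n$ follows from this exactly as in the proof of Theorem 1. ∎
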